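\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A_2}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title{On Stein's Weighted Problem for the Disc Multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_R$ be the Fourier multiplier of the disc of radius $R$. Let $w$ be a
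weight on the plane whose logarithm has some scale invariant smoothness along
lines, of any positive order. We prove that the operators $S_R$ are uniformly
bounded on $L^2(w)$ if and only if $w$ satisfies the $A_2$ condition uniformly
on lines. No symmetry of $w$ is assumed. In particular, for every nonconstant
polynomial $P$, they are uniformly bounded on $L^2(|P|^\alpha)$ exactly when
$|\alpha|<1/\deg P$. In higher dimensions we prove boundedness when a power of
$w$ satisfies the $A_2$ condition on lines.
\end{abstract}

\maketitle

\section{Introduction}

Weighted theory is guided by the principle that a singular integral is governed
by the corresponding maximal function. B.~Muckenhoupt and R.~Wheeden proposed a
literal version of it: the inequality
$t\,w(\{Mf>t\})\le C\int|f|Mw$ of C.~Fefferman and E.~Stein \cite{FS} should
remain true with a singular integral on the left. M.~C.~Reguera \cite{R}
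disproved this for Haar multipliers, and Reguera and C.~Thiele \cite{RT} did so
for the Hilbert transform. With one weight the principle is correct. By the
theorem of R.~Hunt, Muckenhoupt and Wheeden \cite{HMW}, the partial Fourier
integrals on the line are uniformly bounded on $L^2(w)$ exactly when $w\in A_2$.

In $\R^n$, $n\ge2$, the partial Fourier integrals are the ball multipliers
\[
S_Rf(x)=\int_{|\xi|\le R}\widehat f(\xi)e^{2\pi ix\cdot\xi}\,d\xi .
\]
They are unbounded on $L^p$ for $p\neq2$ \cite{F}, so the question is which
weighted $L^2$ estimates they satisfy. Stein \cite{S} asked whether they are
governed by averages over rectangles of all orientations. The two-weight form of
his problem, as usually stated for the extension operator, has turned out to be
false as well. H.~Cairo \cite{C} found a counterexample, and a power loss was
recently obtained in \cite{CFKOZZ}. We study the one-weight form.

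A \emph{weight} is a measurable function with $0<w<\infty$ a.e., a \emph{box} is
a nondegenerate parallelepiped, and $\av fB$ is the mean of $f$ on $B$. We write
$w\in\A$ if
\[
[w]:=\sup_{B\text{ a box}}\av wB\av{w^{-1}}B<\infty .
\]
This is the $A_2$ condition, imposed uniformly on lines
(Proposition~\ref{p.lines}).

\begin{question}\label{q.stein}
Is $w\in\A$ necessary and sufficient for the estimate
\begin{equation}\label{e.main}
\sup_{R>0}\int_{\R^n}|S_Rf|^2w\le C\int_{\R^n}|f|^2w,
\qquad f\in L^2\cap L^2(w)\,?
\end{equation}
\end{question}

Necessity is elementary. We prove sufficiency in the plane for the following
class of weights.

\begin{definition}\label{d.regular}
Let $0<\sigma<1$. For a real measurable function $b$, let $[b]_\sigma$ be the
least constant such that, for all $v\in\R^n$ and $0<\delta\le1$,
\[
\int_0^1|b(x+(s+\delta)v)-b(x+sv)|\,ds\le[b]_\sigma\,\delta^\sigma
\qquad\text{for a.e. }x.
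\]
A weight $w$ is \emph{regular of order $\sigma$} if $\log w-b\in L^\infty$ for
some $b$ with $[b]_\sigma<\infty$. It is \emph{regular} if this holds for some
$\sigma>0$.
\end{definition}

For $\sigma=0$ the condition would say that $\log w$ is in $BMO$ on lines, which
is true for every $w\in\A$. For $\sigma>0$ it is an $L^1$ variant, along lines,
of the $Q$ spaces of \cite{EJPX}. Regular weights are closed under sums,
products and real powers. They include the modulus of any nonzero polynomial
and the distance to any set that is porous on lines. Here is the main result.

\begin{theorem}\label{t.main}
Let $w$ be a regular weight on $\R^2$. Then \eqref{e.main} holds if and only if
$w\in\A$. In that case $S_Rf\to f$ in $L^2(w)$ for all $f\in L^2(w)$, and the
constant depends only on $[w]$, $\sigma$, $[b]_\sigma$ and
$\|\log w-b\|_\infty$.
\end{theorem}

For polynomial weights this gives a complete answer.

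\begin{corollary}\label{c.poly}
Let $P$ be a nonconstant polynomial on $\R^2$ with complex coefficients. Then
\eqref{e.main} holds for $w=|P|^\alpha$ if and only if $|\alpha|<1/\deg P$. The
constant depends only on $|\alpha|\deg P$.
\end{corollary}

In higher dimensions we need the $\A$ condition for a power of the weight.

\begin{theorem}\label{t.higher}
Let $n\ge2$ and let $w$ be regular of order $\sigma$. If
$w^{4n^2/\sigma}\in\A$, then \eqref{e.main} holds.
\end{theorem}

Following A.~Cohen \cite{Co}, call a nonempty set $X$ \emph{porous on lines} if
there is $\nu>0$ such that every segment, of any length $r$, contains a point at
distance at least $\nu r$ from $X$.

\begin{corollary}\label{c.higher}
Let $n\ge2$.
\begin{enumerate}
\item Estimate \eqref{e.main} holds for $w=|P|^\alpha$ if
$|\alpha|\deg P<1/(8n^2)$.
\item If $X$ is porous on lines, then \eqref{e.main} holds for
$w=\dist(\cdot,X)^\alpha$ and all small $|\alpha|$. For $n=2$ it holds exactly
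when this weight is in $\A$.
\item The commutators satisfy
$\|bS_R-S_Rb\|_{L^2\to L^2}\le C(n,\sigma)[b]_\sigma$.
\end{enumerate}
\end{corollary}

The proof has two parts. The first concerns an arbitrary $\A$ weight on the
plane. We show that $K$ adjacent arcs of the circle are orthogonal in $L^2(w)$
up to a factor $C_\varepsilon K^\varepsilon$. For this we separate large and
small wave packets, one generation of arcs after another. The small ones are
estimated at typical points of their tubes, which is where the $\A$ condition
is decisive. The number of directions that carry large ones drops by a power of
$K$ in each generation, so the large packets die out. The second part removes
the loss and sums over all scales. A regular weight oscillates at fine scales
only on thin sets, and curvature prevents waves from concentrating there.

Several of the tools are borrowed. Cutting wave packets by size with
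band-limited cutoffs is the pruning of L.~Guth, D.~Maldague and H.~Wang
\cite{GMW}, although our threshold is different and varies from point to point.
The estimate for crossing tubes goes back to A.~C\'ordoba \cite{Cor}. Refining
two arcs according to the angle between them appears in work of A.~Seeger
\cite{Se} and of A.~Carbery and Seeger \cite{CS}. The one deep result that we
quote is an inequality of Carbery, M.~Iliopoulou and Wang \cite{CIW}, which
rests on the refined decoupling theorem of \cite{GIOW}.

Earlier work on \eqref{e.main} has concentrated on radial weights. I.~Hirschman
\cite{H} treated $|x|^\alpha$ with $|\alpha|<1$, which in the plane is the case
$P=|x|^2$ of Corollary~\ref{c.poly}. More general radial weights were studied by
G.~Mockenhaupt \cite{M}, by Carbery, E.~Romera and F.~Soria \cite{CRS}, and by
J.~Duoandikoetxea, A.~Moyua, O.~Oruetxebarria and E.~Seijo \cite{DMOS}. Weights
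that depend on one linear variable are covered by \cite{HMW} and Plancherel's
theorem. Apart from these, and what follows from them by interpolation and
superposition, we know of no earlier cases of \eqref{e.main}. For general
weights there are two-weight inequalities for Bochner--Riesz means of positive
order \cite{CS}, and local inequalities with a loss $R^\varepsilon$ for the
extension operator \cite{CIW}. These do not reach $S_R$ itself.

We do not settle Question~\ref{q.stein} in full. Regularity is a real
restriction, since it excludes periodic weights that are not comparable to a
constant. For $n\ge3$ we do not obtain the sharp class even among regular
weights.

Section~2 collects notation and standard facts. Section~3 studies the
oscillation of a regular weight. Section~4 contains the inductive construction,
and Section~5 the proofs of the results above. A geometric lemma used in
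Section~4 is proved in Section~6.

\section{Basic concepts}

We write $\|f\|_w^2=\int|f|^2w$ and $w(E)=\int_Ew$. The \emph{spectrum} of $f$
is the support of $\widehat f$. The letters $K$ and $M$ denote powers of two.
Constants $C$ and $c$ may depend on $n$ and on the parameters of the statement
at hand. They never depend on $K$, on $M$, or on the cubes and functions
involved.

Let $v$ be an edge vector of a box $B$. For $f$ supported in $B$, let
$\mathcal E_vf$ be the function on $B$ obtained by averaging $f$ over the chords
of $B$ parallel to $v$. The composition of the $n$ operators $\mathcal E_v$ is
$f\mapsto\av fB1_B$. Test it on $w^{-1}1_{B\cap\{w>\epsilon\}}$ and let
$\epsilon\to0$. We find that
\begin{equation}\label{e.edges}
\begin{gathered}
\text{if }\|\mathcal E_vf\|_w^2\le Q\|f\|_w^2\text{ for all }B,\ v
\text{ and }0\le f\in L^2\cap L^2(w),\\ \text{then }[w]\le Q^n.
\end{gathered}
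\end{equation}

\begin{proposition}\label{p.lines}
A weight is in $\A$ if and only if there is $Q$ such that, for each direction,
its restriction to almost every line in that direction has $A_2$ constant at
most $Q$.
\end{proposition}

\begin{proof}
The condition on lines gives the hypothesis of \eqref{e.edges} by Fubini's
theorem. For the converse, shrink boxes to segments and use Lebesgue's
differentiation theorem in the transversal variables.
\end{proof}

Both $[w]$ and $[b]_\sigma$ are invariant under invertible affine maps. So the
classical properties of $A_2$ weights \cite[Chapter V]{Sbook} hold for $w\in\A$
in every affine frame, with constants depending only on $n$ and $[w]$. We need
three.

\begin{enumerate}
\item[(W1)] If $E$ is a subset of a box $B$, then
$w(B)\le[w](|B|/|E|)^2w(E)$. In particular
$w(\lambda B)\le[w]\lambda^{2n}w(B)$ for $\lambda\ge1$.
\item[(W2)] The maximal operator over translates and dilates of any fixed box is
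bounded on $L^2(w)$.
\item[(W3)] There is $\eta>0$ such that $[w^{1+\eta}]\le C$.
\end{enumerate}

Regularity also passes from lines to boxes. If $v\in B-B$, then
$B\subset3B+sv$ for $0\le s\le1$. Integrating the inequality of
Definition~\ref{d.regular} over $x\in3B$ gives
\begin{equation}\label{e.boxreg}
\av{|b(\cdot+h)-b|}B\le3^n[b]_\sigma\,\delta^\sigma,
\qquad h\in\delta(B-B),\quad0<\delta\le1.
\end{equation}
The case $\delta=1$ shows that $b$ has mean oscillation at most $C[b]_\sigma$ on
every box. By the John--Nirenberg inequality,
\begin{equation}\label{e.JN}
[b]_\sigma\le c_n\quad\Longrightarrow\quad[e^b]\le C_n.
\end{equation}

We next describe caps of the sphere and the tubes dual to them. Write
$\xi=(\xi',\xi_n)$ and $\psi(\xi')=(1-|\xi'|^2)^{1/2}$. Let
$I_0\subset\R^{n-1}$ be the cube with center $0$ and side $1/(10n)$, and let
$\D$ be the family of its dyadic subcubes. A cube $I\in\D$ has center $c_I$,
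side $\ell_I$ and, if $I\ne I_0$, parent $\widehat I$. The subcubes of $J$ with
side $\ell_J/K$ form the family $\ch_K(J)$.

\begin{definition}
For $I\in\D$ and $A\ge1$ put
\begin{gather*}
L_Ix=\bigl(\ell_I(x'+x_n\nabla\psi(c_I)),\ \ell_I^2x_n\bigr),\qquad
\|x\|_I=|L_Ix|_\infty,\\
T_I=\{x:\|x\|_I\le1\},\qquad
\Theta_I(A)=(c_I,\psi(c_I))+L_I^t[-A,A]^n .
\end{gather*}
A function is \emph{$A$-adapted to $I$} if its spectrum lies in $\Theta_I(A)$.
\end{definition}

Since $\nabla\psi$ is Lipschitz on $I_0$, any two cubes of $\D$ satisfy
\begin{equation}\label{e.norms}
\|x\|_I\le C\max\Bigl(\frac{\ell_I}{\ell_J},\ \frac{\ell_I^2}{\ell_J^2},\
\frac{\ell_I|c_I-c_J|}{\ell_J^2}\Bigr)\|x\|_J .
\end{equation}
For $I\subset J$ this reads $\|x\|_I\le C(\ell_I/\ell_J)\|x\|_J$. By duality and
Taylor's formula there is $A_0=A_0(n)\ge1$ with
\begin{equation}\label{e.nest}
\Theta_I(A)\subset\Theta_J\bigl(A_0\max(1,A\ell_I/\ell_J)\bigr),
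\qquad I\subset J.
\end{equation}

Let $\chi_{I,N}(x)=|T_I|^{-1}(1+\|x\|_I)^{-N}$. Given $A$, rescaling a fixed
bump gives a multiplier $P_I$ whose symbol equals $1$ on $\Theta_I(A)$ and
vanishes outside $\Theta_I(2A)$. Its kernel is bounded by $C_N\chi_{I,N}$ for
every $N$, so by (W2) it is bounded on $L^2(w)$ for $w\in\A$.

\begin{lemma}\label{l.local}
Let $w\in\A$, let $f\in L^2(w)$ be $A$-adapted to $I$, and put
\[
f^*(x)=\sup_y|f(y)|(1+\|x-y\|_I)^{-n}.
\]
Then
\begin{enumerate}
\item $|f|^2\le C_N|f|^2*\chi_{I,N}$ for every $N$;
\item $f^*(x)\le(1+\|x-y\|_I)^nf^*(y)$ and $\|f^*\|_w\le C\|f\|_w$;
\item $\|f\|_w^2\approx\int|f(x)|^2\av w{x+T_I}\,dx$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $f=P_If$. This gives (1) by Cauchy--Schwarz. It also bounds $f^*$ by a
constant times the maximal function of $f$ associated with $T_I$, so (2) follows
from the triangle inequality and (W2). For (3), use (1) and the bound
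$w*\chi_{I,N}(x)\le C\av w{x+T_I}$, valid for $N>2n$ by (W1). In the other
direction, the integral in (3) equals $\int\av{|f|^2}{y+T_I}w(y)\,dy$, which is
at most $C\|f^*\|_w^2$.
\end{proof}

When a function carries a cube as a subscript, its star refers to that cube.

\begin{definition}
Let $D_w(K,A)$ be the least constant $D$ such that
\[
\Bigl\|\sum_{I\in\ch_K(J)}f_I\Bigr\|_w^2\le D\sum_{I\in\ch_K(J)}\|f_I\|_w^2
\]
whenever $J\in\D$ and each $f_I\in L^2(w)$ is $A$-adapted to $I$. Put
$D_w(K)=D_w(K,A_0)$.
\end{definition}

\begin{remark}\label{r.A}
By Cauchy--Schwarz, $D_w(K,A)\le K^{n-1}$. Moreover, if $\gamma\ge0$ and
$D_w(K)\le C_0K^\gamma$ for all $K$, then $D_w(K,A)\le C_AC_0K^\gamma$. To see
this, let $K_A$ be the least power of two with $K_A\ge A$, and assume
$K\ge K_A$. Group the cubes $I$ into cubes $K_A$ times larger, using
Cauchy--Schwarz. By \eqref{e.nest} the grouped functions are $A_0$-adapted.
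\end{remark}

Finally, fix a Schwartz function $\varphi\ge0$ with $\int\varphi=1$ that is
positive on $[-1,1]^n$ and has spectrum in $[-c_1,c_1]^n$. Here $c_1=c_1(n)\le1$
is a small constant, specified in Section~5. Put
$\varphi_I(x)=|\det L_I|\,\varphi(L_Ix)$.

\section{The oscillation of a regular weight}

In this section $w=e^b\in\A$ and $[b]_\sigma<\infty$. Put $u=w^{1/2}$ and
$u_I=u*\varphi_I$. Then
\begin{equation}\label{e.uI}
u_I(x)^2\approx w*\varphi_I(x)\approx\av w{x+T_I}.
\end{equation}
Indeed, $u_I^2\le w*\varphi_I\le C\av w{x+T_I}$ by (W1). H\"older's inequality
and the $\A$ condition give
$u_I\ge c\av u{x+T_I}\ge c\av{w^{-1}}{x+T_I}^{-1/2}\ge c\av w{x+T_I}^{1/2}$.

\begin{definition}
For $J\in\D$, $J\ne I_0$, the \emph{oscillation of $w$ at $J$} is the function
\[
\beta_J=|u_{\widehat J}-u_J|/u_J .
\]
\end{definition}

\begin{lemma}\label{l.osc}
For all $x$ and $K$ we have $\beta_J(x)\le C$ and
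$\av{\beta_J}{x+KT_J}\le CK^{-\sigma/2}$.
\end{lemma}

\begin{proof}
The norms $\|\cdot\|_J$ and $\|\cdot\|_{\widehat J}$ are comparable, so
$u_{\widehat J}\approx u_J$ by \eqref{e.uI} and (W1). This is the first claim.
Next,
\[
|u_{\widehat J}(x)-u_J(x)|\le
\iint|u(x-y)-u(x-z)|\,\varphi_{\widehat J}(y)\varphi_J(z)\,dy\,dz .
\]
Use $|e^{s/2}-e^{t/2}|\le(e^{s/2}+e^{t/2})\min(1,|s-t|)$, Cauchy--Schwarz and
\eqref{e.uI} to get
\[
\beta_J(x)^2\le C\iint\min\bigl(1,|b(x-y)-b(x-z)|\bigr)\,
\varphi_{\widehat J}(y)\varphi_J(z)\,dy\,dz .
\]
On any translate of $KT_J$, the mean in $x$ of the minimum is at most
$C(\|y-z\|_J/K)^\sigma$. This is \eqref{e.boxreg} if $\|y-z\|_J\le K$, and is
trivial otherwise. Hence $\beta_J^2$ has mean at most $CK^{-\sigma}$ there, and
the second claim follows.
\end{proof}

To exploit this we use the following result.

\begin{theorem}[Carbery--Iliopoulou--Wang {\cite[Theorem 1.2]{CIW}}]\label{t.CIW}
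Let $\Sigma\subset\R^n$ be a compact strictly convex patch of a $C^2$
hypersurface with nonvanishing Gaussian curvature, and let $d\Sigma$ be its
surface measure. For every $\varepsilon>0$ there is
$C=C(\Sigma,\varepsilon)$ such that
\[
\int_{B_R}|\widehat{g\,d\Sigma}|^2\beta\le CR^\varepsilon
\sup_T\Bigl(\int_T\beta^{\frac{n+1}2}\Bigr)^{\frac2{n+1}}\int|g|^2\,d\Sigma
\]
for all balls $B_R$ of radius $R\ge1$, all $g\in L^2(\Sigma)$ and all
$\beta\ge0$. The supremum is over tubes of length $R$ and radius $R^{1/2}$ that
are parallel to the normal of $\Sigma$ at some point of the support of $g$.
\end{theorem}

From now on $\varepsilon_0=\sigma/(2(n+1))$.

\begin{lemma}\label{l.thin}
Let $J\in\D$. Suppose that $0\le\beta\le C_1$ and
$\av\beta{x+KT_J}\le C_1K^{-\sigma/2}$ for all $x$. If $f_I\in L^2$ is
$A$-adapted to $I$ for each $I\in\ch_K(J)$, then
\[
\int\Bigl|\sum_If_I\Bigr|^2\beta\le CK^{-\varepsilon_0}\sum_I\|f_I\|_2^2 .
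\]
\end{lemma}

\begin{proof}
We first restate Theorem~\ref{t.CIW}. Let $\Sigma$ be a fixed graph, and let
$F\in L^2$ have spectrum within $O(1/R)$ of a part $\Sigma'$ of $\Sigma$ that
stays away from its boundary. Suppose that $\beta\le C_1$ has mean at most $\rho$
on all the tubes normal to $\Sigma$ within $O(1/R)$ of $\Sigma'$. Then, for
large $R$,
\begin{equation}\label{e.global}
\int_{\R^n}|F|^2\beta\le C_\varepsilon R^\varepsilon\rho^{2/(n+1)}\|F\|_2^2 .
\end{equation}
To see this, cover $\R^n$ by boundedly overlapping balls $B$ of radius $R$ and
center $x_B$, and put $F_B=F\,\varphi((\cdot-x_B)/R)$. Slice the spectrum of
$F_B$ by vertical translates of $\Sigma$. This writes $F_B$ as an integral, over
$|\lambda|\le C/R$, of $e^{2\pi i\lambda x_n}$ times the extension of a function
$g_\lambda$, with $\int\|g_\lambda\|_2^2\,d\lambda\le C\|F_B\|_2^2$. The supremum
in Theorem~\ref{t.CIW} is at most $CR\rho^{2/(n+1)}$. Cauchy--Schwarz in
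$\lambda$ gives $\int_B|F|^2\beta\le CR^\varepsilon\rho^{2/(n+1)}\|F_B\|_2^2$,
and we sum in $B$.

Now let $F=\sum f_I$, so that $\|F\|_2^2\le C\sum\|f_I\|_2^2$ by Plancherel's
theorem. We may assume that $K$ is large. A tube that contains a translate of
$cKT_J$ can be covered by translates of $KT_J$ of comparable total volume. So
$\beta$ has mean at most $\rho=CK^{-\sigma/2}$ on such a tube. We distinguish two
cases, in order to use \eqref{e.global} for only two fixed surfaces.

Suppose that $K\ge\ell_J^{-1/2}$. Take for $\Sigma$ the graph of $\psi$ over
$\{|\xi'|\le1/2\}$, and $R=(K/\ell_J)^2\le K^6$. The relevant tubes are normal
to $\Sigma$ over points within $C\ell_J$ of $c_J$. By the computation in
\eqref{e.norms}, each contains a translate of $cKT_J$.

Suppose that $K<\ell_J^{-1/2}$. Put $H=-\nabla^2\psi(c_J)$, whose eigenvalues
are comparable to $1$, and use the frequency coordinates
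\[
\zeta'=\ell_J^{-1}H^{1/2}(\xi'-c_J),\qquad
\zeta_n=\ell_J^{-2}\bigl(\psi(c_J)+\nabla\psi(c_J)\cdot(\xi'-c_J)-\xi_n\bigr).
\]
On the spectrum of $F$ we have $|\zeta'|\le C$ and
$\zeta_n=\frac12|\zeta'|^2+O(\ell_J+K^{-2})$, and here $\ell_J\le K^{-2}$. Take
for $\Sigma$ a fixed patch of this paraboloid, and $R=K^2$. In the dual
coordinates $T_J$ is comparable to the unit cube, so every tube of radius
$R^{1/2}=K$ contains a translate of $cKT_J$.

In both cases \eqref{e.global} gives the factor
$CK^{6\varepsilon-\sigma/(n+1)}$. Take $6\varepsilon=\varepsilon_0$.
\end{proof}

\section{The inductive construction}

In this section $n=2$, so that $\D$ consists of intervals. Regularity of the
weight is not used.

\begin{proposition}\label{p.dec}
Let $w$ be a weight on $\R^2$ with $[w]\le Q$. Then
$D_w(K)\le C(Q,\varepsilon)K^\varepsilon$ for all $K$ and all $\varepsilon>0$.
\end{proposition}

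\begin{definition}
Let $\mathbb T_I$ be the lattice tiling of $\R^2$ by translates $T=x_T+T_I$. For
$T\in\mathbb T_I$ and a function $F_I$ adapted to $I$, put
\[
\varphi_T=1_T*\varphi_I,\qquad a_T=|F_I|^2*\chi_{I,20}(x_T).
\]
\end{definition}

The functions $\varphi_T$ are nonnegative and add up to $1$. They satisfy
$\varphi_T(x_T)\ge c$ and $\varphi_T(x)\le C_N(1+\|x-x_T\|_I)^{-N}$.

Seen from a tube that crosses them, the tubes of $I'$ average out, and the finer
pieces of $F_{I'}$ become orthogonal. The next lemma makes this precise. We
prove it in Section~6.

\begin{lemma}[Crossing Lemma]\label{l.cross}
Let $I,I'\in\D$ have length $\delta$, with
$M\delta\le|c_I-c_{I'}|<2M\delta$. Let
$F_{I'}=\sum_{\theta\in\ch_M(I')}\Phi_\theta$, where $\Phi_\theta\in L^2(w)$ is
$A$-adapted to $\theta$. Then for every $T\in\mathbb T_I$ and every $x\in T$,
\[
\Bigl\langle\sum_{T'\in\mathbb T_{I'}}a_{T'}1_{T'}\Bigr\rangle_T
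\le C\sum_{\theta\in\ch_M(I')}\Phi_\theta^*(x)^2 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p.dec}]
Let $D(K)=\sup\{D_w(K):[w]\le Q\}$ and
\[
\gamma=\limsup_{K\to\infty}\frac{\log D(K)}{\log K}\in[0,1].
\]
We must show that $\gamma=0$. Fix $0<\kappa<1$, an integer $L>1+1/\kappa$, and a
number $\gamma'>\gamma$. Constants may depend on these and on $Q$. By
Remark~\ref{r.A},
\begin{equation}\label{e.hyp}
D_w(M,A_0+1)\le CM^{\gamma'}\qquad\text{for all }M.
\end{equation}
Let $K\ge A_0+1$ be large, let $J_0\in\D$, and put
$\D_j=\ch_{K^{L-j}}(J_0)$ for $0\le j\le L$. Suppose we are given functions
$f_\theta\in L^2(w)$, $A_0$-adapted to $\theta\in\D_0$. Write
$f=\sum f_\theta$ and $X=\sum\|f_\theta\|_w^2$.

\smallskip
\emph{Step 1: the construction.} For $0\le j\le L-1$ and $I\in\D_j$ we define a
function $F_I$ that is $A_0$-adapted to $I$, and a cutoff $0\le p_I\le1$ such
that $f_I=p_IF_I$ is $(A_0+1)$-adapted to $I$. For $j=0$ let $F_\theta=f_\theta$
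and $p_\theta=1$. For $j\ge1$, $I\in\D_j$ and $J\in\D_{j+1}$, put
\[
F_I=\sum_{\theta\in\ch_K(I)}f_\theta,\qquad
G_I=\sum_{\theta\in\ch_K(I)}(F_\theta^*)^2,\qquad
\Gamma_J=\sum_{I\in\ch_K(J)}G_I .
\]
By \eqref{e.nest}, $F_I$ is $A_0$-adapted to $I$. If $I\in\ch_K(J)$, call
$T\in\mathbb T_I$ \emph{large} if
\begin{equation}\label{e.large}
a_T>K^\kappa\,\Gamma_J(x_T),
\end{equation}
and \emph{small} otherwise. Define
\[
p_I=\sum_{T\in\mathbb T_I\text{ large}}\varphi_T,\qquad f_I=p_IF_I,\qquad
h_I=(1-p_I)F_I .
\]
Both $f_I$ and $h_I$ are $(A_0+1)$-adapted to $I$.

The construction rests on the following fact. If $\theta\in\D_{j-1}$ and
$I\in\D_j$ lie in the same $J\in\D_{j+1}$, then
$\ell_\theta|c_\theta-c_I|\le\ell_\theta\ell_J=\ell_I^2$. So
$\|\cdot\|_\theta\le C\|\cdot\|_I$ by \eqref{e.norms}, \emph{whether or not
$\theta\subset I$}. Lemma~\ref{l.local}(2) now gives
\begin{equation}\label{e.slow}
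\begin{aligned}
G_I(x)&\le C(1+\|x-y\|_I)^4G_I(y),\\
\Gamma_J(x)&\le C(1+\|x-y\|_I)^4\Gamma_J(y),
\end{aligned}
\qquad I\in\ch_K(J).
\end{equation}

\smallskip
\emph{Step 2: the large tubes die out.} Let
\[
m_j=\max_{J\in\D_{j+1}}\ \sup_x\sum_{I\in\ch_K(J)}p_I(x),
\]
so that $m_0=K$. We claim that
\begin{equation}\label{e.die}
m_j\le CK^{-\kappa}m_{j-1},\qquad1\le j\le L-1.
\end{equation}
Fix $J\in\D_{j+1}$ and $I\in\ch_K(J)$. By Cauchy--Schwarz,
\[
|F_I|^2=\Bigl|\sum_{\theta\in\ch_K(I)}p_\theta F_\theta\Bigr|^2\le m_{j-1}G_I,
\]
so \eqref{e.slow} gives $a_T\le Cm_{j-1}G_I(x_T)$ for $T\in\mathbb T_I$. If $T$
is large, then $\Gamma_J$ does not vanish anywhere, and \eqref{e.large} and
\eqref{e.slow} give
\[
1\le CK^{-\kappa}m_{j-1}\frac{G_I(x_T)}{\Gamma_J(x_T)}
\le CK^{-\kappa}m_{j-1}(1+\|x-x_T\|_I)^8\frac{G_I(x)}{\Gamma_J(x)}
\]
for every $x$. Multiply by $\varphi_T(x)$ and sum over the large $T$. This gives
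$p_I\le CK^{-\kappa}m_{j-1}G_I/\Gamma_J$. Summing over $I\in\ch_K(J)$ proves
\eqref{e.die}.

Thus $m_{L-1}\le CK^{1-\kappa(L-1)}$, which tends to $0$ as $K\to\infty$. A
single large tube in that generation would force $m_{L-1}\ge c$. So for large
$K$ there is none, and
\begin{equation}\label{e.sumh}
f=\sum_{j=1}^{L-1}\sum_{I\in\D_j}h_I .
\end{equation}

\smallskip
\emph{Step 3: the small tubes.} Fix $1\le j\le L-1$ and $J\in\D_{j+1}$, and let
$\delta$ be the length of the intervals of $\D_j$. By Lemma~\ref{l.local}(1),
$|F_I(x)|^2\le Ca_T(1+\|x-x_T\|_I)^{20}$ for $T\in\mathbb T_I$. So by (W1),
\begin{equation}\label{e.hI}
\|h_I\|_w^2\le\sum_{T\in\mathbb T_I\text{ small}}\int|F_I|^2\varphi_Tw
\le C\sum_{T\in\mathbb T_I\text{ small}}a_Tw(T).
\end{equation}
Put
\[
g_I=\sum_{T\in\mathbb T_I\text{ small}}a_T1_T,\qquad
g=\sum_{I\in\ch_K(J)}g_I .
\]
For a dyadic $\theta\subset J$ with $\delta/K\le\ell_\theta\le\delta$, let
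$\Phi_\theta$ be the sum of the $f_{\theta'}$ with $\theta'\in\D_{j-1}$ and
$\theta'\subset\theta$. It is $A_0(A_0+1)$-adapted to $\theta$. Define
\[
H_J=K^{2\kappa}\Gamma_J+\sum_{K^\kappa\le M<K}\
\sum_{\theta\subset J,\ \ell_\theta=\delta/M}(\Phi_\theta^*)^2 .
\]
We claim that
\begin{equation}\label{e.mean}
\av gT\le C_2H_J(x)\qquad\text{for all }I\in\ch_K(J),\ T\in\mathbb T_I,\ x\in T.
\end{equation}
Each $I'\in\ch_K(J)$ other than $I$ determines an $M<K$ with
$M\delta\le|c_I-c_{I'}|<2M\delta$. The terms $g_{I'}$ with $M\ge K^\kappa$ are
bounded by Lemma~\ref{l.cross}. At most $CK^\kappa$ terms remain, including
$g_I$. Each of them is pointwise at most $CK^\kappa\Gamma_J$, by smallness and
\eqref{e.slow}. Again by \eqref{e.slow}, $\Gamma_J$ is comparable to a constant
on $T$. This proves \eqref{e.mean}.

Let $\Omega=\{g\le2C_2H_J\}$. By \eqref{e.mean} and Chebyshev's inequality,
$\Omega$ contains at least half of each tube $T$. Hence
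$w(T)\le4Q\,w(T\cap\Omega)$ by (W1), and \eqref{e.hI} gives
\begin{equation}\label{e.small}
\sum_{I\in\ch_K(J)}\|h_I\|_w^2\le C\int_\Omega gw\le C\int H_Jw .
\end{equation}

\smallskip
\emph{Step 4: conclusion.} Let $X_j=\sum_{I\in\D_j}\|F_I\|_w^2$. Since
$|f_\theta|\le|F_\theta|$, \eqref{e.hyp} gives $X_j\le CK^{\gamma'}X_{j-1}$, and
so $X_j\le CK^{\gamma'j}X$. Sum \eqref{e.small} over $J$, and use
Lemma~\ref{l.local}(2) and \eqref{e.hyp}:
\begin{align*}
\sum_{I\in\D_j}\|h_I\|_w^2
&\le C\Bigl(K^{2\kappa}+\sum_{K^\kappa\le M<K}(K/M)^{\gamma'}\Bigr)X_{j-1}\\
&\le C\bigl(K^{2\kappa}+K^{\gamma'(1-\kappa)}\bigr)K^{\gamma'(j-1)}X .
\end{align*}
Now apply \eqref{e.hyp}, with $M=K^{L-j}$, to the inner sums in \eqref{e.sumh}.
We obtain
\[
D(K^L)\le CK^{\gamma'(L-1)}\bigl(K^{2\kappa}+K^{\gamma'(1-\kappa)}\bigr).
\]
If $K^L\le K'<(2K)^L$, then $D(K')\le2^LD(K^L)$ by Cauchy--Schwarz. Therefore
$\gamma L\le\gamma'(L-1)+\max(2\kappa,\gamma'(1-\kappa))$. Letting
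$\gamma'\downarrow\gamma$ gives $\gamma\le\max(2\kappa,\gamma(1-\kappa))$, and
hence $\gamma\le2\kappa$. Since $\kappa$ was arbitrary, $\gamma=0$.
\end{proof}

\section{Proof of Main Theorem}

We return to general $n\ge2$. The part of the ball near its north pole is
covered by the Whitney pieces
\[
W_I=\bigl\{\xi:\ |\xi'-c_I|_\infty\le\ell_I,\quad
\ell_I^2/4\le\psi(\xi')-\xi_n\le4\ell_I^2\bigr\},\qquad I\in\D.
\]
Note that $W_I\subset\Theta_I(A)$ for some $A=A(n)$. The next lemma involves all
scales at once and has no loss.

\begin{lemma}[Main Lemma]\label{l.main}
Let $w=e^b$ with $[b]_\sigma<\infty$. Suppose that for some $\eta>0$ the weight
$v=w^{1+\eta}$ is in $\A$ and satisfies
\begin{equation}\label{e.need}
D_v(K)\le C_0K^{\eta\varepsilon_0/2}\qquad\text{for all }K.
\end{equation}
Then every finite family of functions $f_I\in L^2(w)$, $I\in\D$, with spectra in
$W_I$ satisfies
\[
\Bigl\|\sum_If_I\Bigr\|_w^2\le C\sum_I\|f_I\|_w^2 .
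\]
\end{lemma}

\begin{proof}
By H\"older's inequality $w\in\A$, so Section~3 applies. In this proof
``adapted'' means $A$-adapted with $A$ depending only on $n$. The function
$f=\sum f_I$ is adapted to $I_0$, so $\|f\|_w\le C\|u_{I_0}f\|_2$ by
Lemma~\ref{l.local}(3) and \eqref{e.uI}. For each $I$, telescope $u_{I_0}-u_I$
along the ancestors of $I$. This gives
\begin{equation}\label{e.tel}
u_{I_0}f=\sum_Iu_If_I+\sum_{k\ge0}\sum_{J\ne I_0}(u_{\widehat J}-u_J)f_{J,k},
\qquad f_{J,k}=\sum_{I\in\ch_{2^k}(J)}f_I .
\end{equation}
Multiplication by $u_I$ moves the spectrum by vectors in $L_I^t[-c_1,c_1]^n$,
and these change $\psi(\xi')-\xi_n$ by $O(c_1\ell_I^2)$ on $W_I$. We take $c_1$
so small that $u_If_I$ has spectrum in
\[
\bigl\{|\xi'-c_I|_\infty\le2\ell_I,\quad
\ell_I^2/8\le\psi(\xi')-\xi_n\le8\ell_I^2\bigr\}.
\]
These sets have bounded overlap as $I$ runs over $\D$. By Plancherel's theorem
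and Lemma~\ref{l.local}(3),
\[
\Bigl\|\sum_Iu_If_I\Bigr\|_2^2\le C\sum_I\|u_If_I\|_2^2\le C\sum_I\|f_I\|_w^2 .
\]

Fix $k$, and put
\[
K=2^k,\qquad F_J=(u_{\widehat J}-u_J)f_{J,k},\qquad
e_J=\int|f_{J,k}|^2u_J^2\beta_J .
\]
We will prove, with $\varepsilon_1=\eta\varepsilon_0/(2(1+\eta))$, that
\begin{align}
e_J&\le CK^{-\varepsilon_1}\sum_{I\in\ch_K(J)}\|f_I\|_w^2,\label{e.eJ}\\
\Bigl\|\sum_JF_J\Bigr\|_2^2&\le C\sum_Je_J .\label{e.orth}
\end{align}
Each $I$ lies in $\ch_K(J)$ for at most one $J$. So the $k$th term of
\eqref{e.tel} has $L^2$ norm at most
$C2^{-\varepsilon_1k/2}(\sum\|f_I\|_w^2)^{1/2}$, and the lemma follows by
summing in $k$.

For \eqref{e.eJ}, consider the linear map
$\mathcal T(g_I)=\sum_{I\in\ch_K(J)}P_Ig_I$. Its values are adapted to $J$, and
$\mathcal T(f_I)=f_{J,k}$. By \eqref{e.uI} and H\"older's inequality,
$u_J(x)^{2(1+\eta)}\le C\av v{x+T_J}$. So Lemma~\ref{l.local}(3),
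\eqref{e.need} and Remark~\ref{r.A} give
\[
\int|\mathcal T(g_I)|^2u_J^{2(1+\eta)}\le
CK^{\eta\varepsilon_0/2}\sum_I\|g_I\|_v^2 .
\]
Lemmas~\ref{l.osc} and~\ref{l.thin} give
\[
\int|\mathcal T(g_I)|^2\beta_J\le CK^{-\varepsilon_0}\sum_I\|g_I\|_2^2 .
\]
Interpolate with change of measures \cite{SW}, giving the exponent
$1/(1+\eta)$ to the first estimate. The result is
\[
\int|\mathcal T(g_I)|^2u_J^2\beta_J^{\eta/(1+\eta)}\le
CK^{-\varepsilon_1}\sum_I\|g_I\|_w^2 .
\]
Since $\beta_J$ is bounded, this implies \eqref{e.eJ}.

For \eqref{e.orth}, note that $F_J$ is adapted to $J$ and
$|F_J|=\beta_Ju_J|f_{J,k}|$. In particular $\|F_J\|_2^2\le Ce_J$. For $i\ge0$ let
$\mathcal N_i(J')$ be the set of cubes $J$ with $\ell_J=2^{-i}\ell_{J'}$ for
which the spectra of $F_J$ and $F_{J'}$ meet. They satisfy
$|c_J-c_{J'}|\le C\ell_{J'}$. So they lie in boundedly many cubes $J''$ of side
$\ell_{J'}$, and $\|\cdot\|_{J''}\approx\|\cdot\|_{J'}$ for each of these by
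\eqref{e.norms}. Thus Lemma~\ref{l.thin} applies to each $J''$, with
$\beta=\beta_{J'}$ and with $2^i$ in place of $K$. By Cauchy--Schwarz,
\begin{align*}
\Bigl|\int\overline{F_{J'}}\sum_{J\in\mathcal N_i(J')}F_J\Bigr|
&\le e_{J'}^{1/2}
\Bigl(\int\Bigl|\sum_{J\in\mathcal N_i(J')}F_J\Bigr|^2\beta_{J'}\Bigr)^{1/2}\\
&\le C2^{-\varepsilon_0i/2}e_{J'}^{1/2}
\Bigl(\sum_{J\in\mathcal N_i(J')}e_J\Bigr)^{1/2}.
\end{align*}
For fixed $i$, each $J$ belongs to boundedly many of the sets
$\mathcal N_i(J')$. So the sum of these terms over $J'$ is at most
$C2^{-\varepsilon_0i/2}\sum_Je_J$. Expanding the square in \eqref{e.orth} and
summing in $i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t.main} and~\ref{t.higher}]
We begin with sufficiency. A factor bounded above and below is harmless, so we
may take $w=e^b$. The hypotheses are invariant under rotations and dilations,
so we may take $R=1$.

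Lemma~\ref{l.main} applies to both $w$ and $w^{-1}$. In Theorem~\ref{t.main},
take $\eta$ from (W3); then \eqref{e.need} is Proposition~\ref{p.dec}. In
Theorem~\ref{t.higher}, take $\eta=4(n^2-1)/\sigma$. Then
$1+\eta\le4n^2/\sigma$ and $\eta\varepsilon_0/2=n-1$, so \eqref{e.need} is the
trivial bound of Remark~\ref{r.A}.

Choose $\zeta\in C_c^\infty(1/4,4)$ with $\zeta\ge0$ and
$\sum_{k\in\mathbb Z}\zeta(4^kt)=1$ for $t>0$. Choose a smooth $\rho\ge0$,
supported in $[-3/4,3/4]^{n-1}$, whose integer translates add up to $1$. Put
\[
m_I(\xi)=\rho\Bigl(\frac{\xi'-c_I}{\ell_I}\Bigr)
\zeta\Bigl(\frac{\psi(\xi')-\xi_n}{\ell_I^2}\Bigr),\qquad m=\sum_{I\in\D}m_I,
\]
and let $\Delta_I$ be the multiplier with symbol $m_I$. This symbol is supported
in $W_I$, and the kernel is bounded by $C_N\chi_{I,N}$. So the $\Delta_I$ are
uniformly bounded on $L^2(w^{\pm1})$. Lemma~\ref{l.main} for $w^{-1}$ gives
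$\|\sum\Delta_Ig_I\|_{w^{-1}}^2\le C\sum\|g_I\|_{w^{-1}}^2$ for finite families.
The dual statement is
\[
\sum_I\|\Delta_If\|_w^2\le C\|f\|_w^2 .
\]
Lemma~\ref{l.main} for $w$ now shows that all finite sums $\sum\Delta_I$ are
uniformly bounded on $L^2(w)$. By Fatou's lemma, the multiplier $m$ is bounded
on $L^2(w)$.

Near the north pole, $m$ agrees a.e.\ with the indicator of the unit ball. So
that indicator is a $C_c^\infty$ function plus finitely many rotations of $m$,
each multiplied by a $C_c^\infty$ function. Multipliers with $C_c^\infty$ symbols
are bounded on $L^2(w)$ by (W2). This proves \eqref{e.main}. By (W2) and
dominated convergence, the functions in $L^2\cap L^2(w)$ with compact spectrum
are dense in $L^2(w)$. Hence $S_Rf\to f$ for all $f\in L^2(w)$.

Necessity holds for every weight and every $n$. Assume \eqref{e.main}, and let
$e$ be a unit vector. Modulations preserve $\|\cdot\|_w$, and the balls with
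center $Re$ and radius $R$ increase to the half-space $\{\xi\cdot e>0\}$. By
Fatou's lemma, the Hilbert transform $H_e$ in the direction $e$ is bounded on
$L^2(w)$, uniformly in $e$. Let $B$ be a box with an edge vector $v$ parallel to
$e$, and let $0\le f\in L^2\cap L^2(w)$ be supported in $B$. Then
$|H_ef(x)|\ge(2\pi)^{-1}\mathcal E_vf(x-v)$ for a.e.\ $x\in B+v$. Using this
twice, we get
\[
\mathcal E_vf\le4\pi^2\bigl|H_e\bigl(1_{B+v}|H_ef|\bigr)\bigr|
\qquad\text{a.e. on }B.
\]
So $w\in\A$ by \eqref{e.edges}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{c.poly} and~\ref{c.higher}]
If $d\ge0$ is $1$-Lipschitz on $\R$, then the bound
$\log(1+t)\le t^\sigma/\sigma$ gives
\begin{equation}\label{e.lip}
|\log d(s+\delta)-\log d(s)|\le
\sigma^{-1}\delta^\sigma\bigl(d(s)^{-\sigma}+d(s+\delta)^{-\sigma}\bigr).
\end{equation}

Let $N=\deg P\ge1$. For each $v$ and a.e.\ $x$ we have
$|P(x+sv)|=c\prod_i|s-z_i|$, with $c>0$ and at most $N$ complex roots $z_i$.
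Applying \eqref{e.lip} to each factor gives $[\log|P|]_{1/2}\le CN$. If
$|\alpha|N<1$, the weights $|s-z|^{\alpha N}$ are in $A_2(\R)$ uniformly in
$z\in\mathbb C$. Up to a constant, $|P(x+sv)|^\alpha$ is the geometric mean of
$N$ weights, each of this form or equal to $1$. By H\"older's inequality and
Proposition~\ref{p.lines}, $[\,|P|^\alpha]$ is bounded in terms of $n$ and
$|\alpha|N$. Conversely, choose $v$ at which the leading homogeneous part of $P$
does not vanish. On every line parallel to $v$, $|P|^\alpha$ is comparable to
$|s|^{\alpha N}$ for large $|s|$, so it is not in $A_2$ if $|\alpha|N\ge1$. This
proves Corollary~\ref{c.poly} and part (1) of Corollary~\ref{c.higher}.

For (2), fix an integer $N\ge\max(2,2/\nu)$. Cut a segment of length $r$ into
$N$ equal pieces. On one of them $\dist(\cdot,X)\ge r/N$. Repeating this on the
other pieces shows that $\dist(\cdot,X)<rN^{-k}$ on at most a fraction
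$(1-1/N)^k$ of the segment. So for some $\sigma=\sigma(\nu)>0$, the function
$d(s)=\dist(x+sv,X)/|v|$ satisfies $\int_0^2d^{-\sigma}\le C$. By \eqref{e.lip},
$[\log\dist(\cdot,X)]_\sigma<\infty$. Now apply \eqref{e.JN} and the two
theorems.

For (3) we use the Cauchy integral argument of \cite{CRW}. Truncating $b$ does
not increase $[b]_\sigma$, so we may assume that $b$ is bounded. By \eqref{e.JN}
and Theorem~\ref{t.higher}, the analytic family $e^{zb}S_Re^{-zb}$ is uniformly
bounded on $L^2$ for $|z|\le c(n,\sigma)/[b]_\sigma$. Its derivative at $z=0$ is
the commutator.
\end{proof}

\section{Proof of the crossing lemma}

\begin{proof}[Proof of Lemma~\ref{l.cross}]
Use the coordinates $y=L_{I'}z$. The tiles of $\mathbb T_{I'}$ become squares of
side $2$, and
\[
L_Iz=(y_1+\mu y_2,\ y_2),\qquad \mu=\delta^{-1}(\psi'(c_I)-\psi'(c_{I'})).
\]
Since $1\le|\psi''|\le2$ on $I_0$, we have $M\le|\mu|\le4M$. Hence
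$|T\cap T'|\le|T|/M$ for every $T'\in\mathbb T_{I'}$.

Define the norm $\|z\|=\max(|y_1|/M,|y_2|)$, and let $\Pi_0$ be its unit ball.
Then $|\Pi_0|=M|T|$ and
\begin{equation}\label{e.between}
\|z\|\le\|z\|_{I'},\qquad \|z\|_\theta\le C\|z\|\quad
\text{for }\theta\in\ch_M(I').
\end{equation}
The second bound holds because $\ell_\theta=\delta/M$ and
$|c_\theta-c_{I'}|\le\delta$. If $T'$ meets $T$, then $\|x_{T'}-x\|\le C$, so
that $1+\|z-x\|\le C(1+\|z-x_{T'}\|_{I'})$. Since
$\sum_{T'}(1+\|z-x_{T'}\|_{I'})^{-3}\le C$, we obtain
\begin{equation}\label{e.plank}
\Bigl\langle\sum_{T'}a_{T'}1_{T'}\Bigr\rangle_T
\le\frac1M\sum_{T'\cap T\neq\emptyset}a_{T'}
\le\frac C{|\Pi_0|}\int\frac{|F_{I'}(z)|^2}{(1+\|z-x\|)^{17}}\,dz .
\end{equation}

Tile the plane by translates $\Pi=x_\Pi+\Pi_0$. Let $\phi_\Pi$ be the translate
to $x_\Pi$ of the function $z\mapsto\varphi(y_1/M,y_2)$. It is at least $c$ on
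$\Pi$, and its spectrum lies in the strip $|\xi_1|\le\delta/M$. So
$\phi_\Pi\Phi_\theta$ has spectrum in the strip
$|\xi_1-c_\theta|\le(A+1)\delta/M$. These strips have bounded overlap as
$\theta$ runs over $\ch_M(I')$. By Plancherel's theorem, \eqref{e.between} and
Lemma~\ref{l.local}(2),
\begin{align*}
\av{|F_{I'}|^2}\Pi
&\le\frac C{|\Pi|}\sum_\theta\int|\phi_\Pi\Phi_\theta|^2
\le C\sum_\theta\Phi_\theta^*(x_\Pi)^2\\
&\le C(1+\|x_\Pi-x\|)^4\sum_\theta\Phi_\theta^*(x)^2 .
\end{align*}
Insert this in \eqref{e.plank}. The sum $\sum_\Pi(1+\|x_\Pi-x\|)^{-13}$ is
bounded by an absolute constant, and the lemma follows.
\end{proof}

\end{document}
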